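\documentclass[final]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\newcommand{\vp}{{\vec p}}
\newcommand{\vq}{{\vec q}}
\newcommand{\vU}{{\vec U}}
\newcommand{\bR}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\wx}{\langle x\rangle}
\newcommand{\wy}{\langle y\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Invariant manifolds and the critical damping rate]{Semi-strong pulse interactions:\\ Invariant manifolds and the critical damping rate}
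\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the damping rates for which semi-strong $N$-pulse manifolds are adiabatically stable in a family of singularly perturbed reaction-diffusion systems containing the Gray-Scott model. Bellsky, Doelman, Kaper and Promislow proved stability for damping of order $\eps^\alpha$ with $\alpha<\frac12$, and conjectured that this condition expresses normal hyperbolicity. We show that the critical exponent is $4$. For $\alpha<4$ every spectrally stable family attracts a neighborhood of $\eps$-independent size in a weighted supremum norm, up to an error of optimal order. For separated families we construct an exactly invariant $N$-dimensional manifold which attracts with asymptotic phase. All constants are independent of the number of pulses. At $\alpha=4$ the error for interacting pulses is of order one, and for $\alpha>4$ separated families are nonlinearly unstable.
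\end{abstract}

\maketitle

\section{Introduction}

The reduction of a dissipative partial differential equation to equations for the positions of localized structures rests on a separation of rates. The surrounding field must relax before the structures have moved far enough to change it. When the relaxation is governed by essential spectrum near the origin, it is not evident how far that is, nor whether a finite dimensional description survives. We answer both questions for the systems
\be\label{UV}
\left.\begin{aligned}
U_t&=\eps^{-2}U_{xx}-\eps^\alpha\mu U-\eps^{-1}F_1(U,V)+\eps^{\alpha/2}\rho,\\
V_t&=V_{xx}-V+F_2(U,V),
\end{aligned}\right\}=:\cF(\vU),\qquad F_i=U^{\alpha_{i1}}V^{\alpha_{i2}},
\ee
on the line, introduced by Bellsky, Doelman, Kaper and Promislow \cite{BDKP}. Here $\vU=(U,V)^T$, $0<\eps\ll1$, $\alpha,\alpha_{11}\ge0$, $\mu,\rho,\alpha_{21}>0$ and $\alpha_{12},\alpha_{22}>1$. For negative $V$ a power $V^s$ may be read as either $|V|^s$ or $|V|^{s-1}V$. The Gray-Scott model has $F_1=F_2=UV^2$, and the scaling of it singled out in \cite{BDKP} has $\alpha=\frac32$.

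\subsection{Prior results on semi-strong interactions}
In the semi-strong regime the narrow pulses of $V$ interact through the long-range field $U$, which determines their amplitudes and their stability at leading order. Interaction laws were derived by asymptotic methods in \cite{DEK,IW,DK,Rad}, and for extended Klausmeier models in \cite{BD,BCD}. For strongly damped systems they were justified in \cite{DKP,HDKP} by the renormalization group method of \cite{Prom}.

The weakly damped case is the subject of \cite{BDKP}, which remains, to our knowledge, the strongest published result for \eqref{UV}. Its main theorem assumes that $\alpha<\frac12$ and that $N$ is fixed. Perturbations of size $O(\eps^\alpha/|\ln\eps|)$ of an admissible $N$-pulse then decay to size $O(\eps^{1-\alpha})$, after which the interaction law holds with error $O(\eps^{2-\alpha},\eps\|W\|,\|W\|^2)$ in terms of the remainder $W$. Its authors conjecture that normal hyperbolicity requires the pulse speed times the square of the decay time to be small, which is the condition $\alpha<\frac12$. They ask whether the dynamics are still finite dimensional for larger $\alpha$, in particular for $\alpha=\frac32$.

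On the formal side it is known that Gray-Scott pulses undergo a drift instability, and cease to be quasi-steady, when the long-range field responds slowly enough; see Kolokolnikov, Ward and Wei \cite{KWW} and Chen and Ward \cite{CW}. This is the mechanism behind our instability result. Exactly invariant manifolds of localized states have been constructed in the presence of a uniform spectral gap, see \cite{BLZ}, and \cite{ZM} for arbitrarily many weakly interacting pulses. The gap closes in \eqref{UV}, and the manifold of \cite{BDKP} is only approximately invariant.

We take the ansatz and the reduction of the spectrum to a matrix from \cite{BDKP}, and the device of freezing the linearization from \cite{Prom}. The construction of an invariant manifold from backward orbits and a cone estimate is classical. The main new step is to freeze the linearization only for a time of order one, and to carry the long-time estimate by the maximum principle.

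\subsection{Presentation of the main results}
We abbreviate $r=\alpha_{12}$, $m=\alpha_{22}$ and
\[
\gamma=\frac{\alpha_{21}}{m-1},\qquad\theta=\alpha_{11}-r\gamma,\qquad\kappa=\eps^{\alpha/2}\sqrt\mu,\qquad\sigma=\frac{\rho}{\sqrt\mu},\qquad L=\eps^{-1-\alpha/2}.
\]
Let $\phi_0>0$ be the even homoclinic solution of $\phi_0''-\phi_0+\phi_0^m=0$, and let $M=\int\phi_0^r$. The operator $L_0=\partial_x^2-1+m\phi_0^{m-1}$ has a simple eigenvalue $\lambda_0>0$ with a positive eigenfunction, and its kernel is spanned by $\phi_0'$. The rest of its spectrum lies in $(-\infty,-4\nu_0]$ for some $\nu_0\in(0,\frac14]$.

For positions $p_1<\dots<p_N$ and amplitudes $q_j>0$, put $\phi_j=q_j^{-\gamma}\phi_0(\cdot-p_j)$. The $N$-pulse $\Phi=(\Phi_1,\Phi_2)^T$ of \cite{BDKP} is
\be\label{Phi}
\Phi_1=\frac\sigma\kappa-\frac1{2\kappa}\sum_jq_j^\theta\int e^{-\eps\kappa|x-p_j-\xi|}\phi_0^r(\xi)\,d\xi,\qquad\Phi_2=\sum_j\phi_j,
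\ee
where $\vq$ solves the \emph{mean-field equations} $q_j=\Phi_1(p_j)$. We have restored a factor $\frac12$ that is missing from the Green's function in \cite{BDKP}. It also affects the constant in the interaction law.

Let $d_j=\eps(p_{j+1}-p_j)$, $d_0=d_N=\infty$, and $k=\sqrt{\lambda+\kappa^2}$. Let $D_\lambda$ be the symmetric tridiagonal matrix with
\[
[D_\lambda]_{jj}=k(\coth kd_{j-1}+\coth kd_j),\qquad[D_\lambda]_{j,j+1}=-k/\sinh kd_j.
\]
At leading order, the semi-strong spectrum is the set on which the matrix
\[
\cD_\lambda=D_\lambda+E(\lambda)\operatorname{diag}(q_j^{\theta-1}),\qquad E(\lambda)=\alpha_{11}M+r\alpha_{21}\big(\phi_0^{r-1},(\lambda-L_0)^{-1}\phi_0^m\big),
\]
is singular. The resolvent is taken on even functions. Vectors carry the maximum norm and matrices the induced norm.

\begin{definition}\label{def}
Fix $K>0$ and $\nu\in(0,\mu)$, with $\nu\le\nu_0$ if $\alpha=0$, and put $\omega=\eps^\alpha\nu$. An open set $\cK$ of positions, with a continuous positive solution $\vq(\vp)$ of the mean-field equations, is \emph{admissible} if
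\be\label{adm}
|\cD_\lambda^{-1}|\le K\qquad\text{for }\vp\in\cK,\quad\Re\lambda\ge-\omega,\quad\lambda\ne\lambda_0.
\ee
It is \emph{separated} if $p_{j+1}-p_j\ge d_*L$ on $\cK$ for a fixed $d_*>0$. In that case we write $\cK_s=\{\vp\in\cK:\dist(\vp,\partial\cK)\ge sd_*L\}$.
\end{definition}

\begin{remark}
Admissibility in \cite{BDKP} concerns a matrix $I+\mathcal N_\lambda$ with leading part $D_\lambda^{-1}\cD_\lambda$, whose inverse is required to be $O(|k|/(1+|k|))$. For fixed $N$ this bound on the leading part implies \eqref{adm}, because $|D_\lambda^{-1}|\le N/(2|k|)$. At $\lambda=-\omega$ it also forces $|D_\lambda|\le C\kappa$, which is separation. Thus all three theorems below apply to the families considered there.
\end{remark}

\begin{proposition}{\bf Admissibility.}\label{p:adm}
Let $\alpha>0$, $\theta<0$ and $d_*>0$. Suppose that $2\sqrt\lambda+E(\lambda)q^{\theta-1}\neq0$ for $\Re\lambda\ge0$ whenever $2\sigma\tanh(\sqrt\mu d_*/2)\le Mq^\theta\le2\sigma$. Then, for each $\nu\in(0,\mu)$, the set $\{p_{j+1}-p_j>d_*L\}$ is admissible for $\eps<\eps_0$, with $K$ and $\eps_0$ independent of $N$. The hypothesis holds for the Gray-Scott nonlinearity if $\sigma$ is large enough.
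\end{proposition}

Put $\iota=\min\{1,r-1,m-1\}$ and fix $\beta\ge4$ with $\beta\iota\ge1+\max\{\alpha_{11},\alpha_{21}\}$. With $\wx=1+\min_j|x-p_j|$, we measure perturbations by
\be\label{norm}
\|W\|=\|W\|_\vp=\|W_1/\Phi_1\|_{L^\infty}+\|\wx^\beta W_2\|_{L^\infty}
\ee
on the space $X$ of pairs for which $W_1$ and $\wx^\beta W_2$ are bounded and uniformly continuous. Throughout the paper, constants depend on $K,\nu,\beta,d_*$ and the fixed parameters of \eqref{UV}, but \emph{not on $\eps$, $N$ or $\cK$}.

\begin{theorem}{\bf Adiabatic stability.}\label{t:A}
Let $0\le\alpha<4$ and let $\cK$ be admissible. There are $\delta_0,\eps_0,C>0$ with the following property. Let $\eps<\eps_0$ and $\vU(0)=\Phi(\vp_0)+W_0$, where $\vp_0\in\cK$, $\dist(\vp_0,\partial\cK)>1$ and $\|W_0\|\le\delta_0$. Then the solution of \eqref{UV} has the form $\vU=\Phi(\vp(t))+W(t)$, with $\vp$ determined by \eqref{orth}, up to the time $T_b\ge\dist(\vp_0,\partial\cK)/(C\eps)$ at which $\vp$ reaches $\partial\cK$. For $t<T_b$,
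\begin{align}
\|W(t)\|&\le C\mathcal E(t),\qquad\mathcal E(t):=e^{-\omega t}\|W_0\|+\eps+\eps^{2-\alpha/2},\label{main}\\
\|W_1(t)\|_{L^\infty}&\le C\big(e^{-\omega t}(\|W_0\|+\|W_{0,1}\|_{L^\infty})+\eps+\eps^{2-\alpha}\big),\label{main-sup}
\end{align}
and for $1\le t<T_b$,
\be\label{law}
\dot p_j=\frac{\eps\gamma M}{q_j}\sum_i\sgn(j-i)\,e^{-\eps\kappa|p_i-p_j|}q_i^\theta+O\big((\eps+e^{-2\nu_0t}\|W_0\|)\,\mathcal E(t)\big).
\ee
\end{theorem}

Our second result removes the error altogether. It shows that the dynamics are $N$-dimensional throughout this range.

\begin{theorem}{\bf Invariant manifold.}\label{t:B}
Let $0\le\alpha<4$, let $\cK$ be admissible and separated, and let $\delta_0,\eps$ be small. There are a locally Lipschitz map $\Phi^*:\cK_{1/2}\to X$ and a locally Lipschitz vector field $\vec c$, whose flow preserves $\cK_{1/2}$, such that the following hold.
\begin{enumerate}
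\item $\|\Phi^*(\vp)-\Phi(\vp)\|\le C(\eps+\eps^{2-\alpha/2})$.
\item If $\dot\vp_*=\vec c\,(\vp_*)$, then $\Phi^*(\vp_*(t))$ solves \eqref{UV} exactly while $\vp_*\in\cK_{3/4}$.
\item For each solution in Theorem \ref{t:A} with $\vp(0)\in\cK_1$ there is an orbit $\vp_*$ of $\vec c$ such that
\be\label{phase}
\|\vU(t)-\Phi^*(\vp(t))\|+\frac{|\vp(t)-\vp_*(t)|}{1+\eps^{1-\alpha}}\le Ce^{-\omega(t-t_*)}
\ee
for $t\ge t_*:=\eps^{-\alpha}+C|\ln\eps|$, as long as $\vp$ remains in $\cK_1$.
\end{enumerate}
\end{theorem}

Neither the range of $\alpha$ in Theorem \ref{t:A} nor the error in \eqref{main} can be improved.

\begin{theorem}{\bf Loss of adiabaticity.}\label{t:C}
Let $\cK$ be admissible and separated, and let $\vU(0)=\Phi(\vp_0)+W_0$ with $\vp_0\in\cK_1$.
\begin{enumerate}
\item Let $0<\alpha\le4$, $N\ge2$ and $W_0=0$. Suppose that the last two pulses are initially at most $d^*L$ apart. For small $\eps$ there is a time $t\le C\eps^{-\alpha}$, $t<T_b$, at which $\|W(t)\|\ge c(\eps+\eps^{2-\alpha/2})$, where $c=c(d^*)>0$. If $\alpha<4$, there is also such a time at which $\|W_1(t)\|_{L^\infty}\ge c\eps^{2-\alpha}$.
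\item Let $\alpha>4$ and $N\ge1$. There is $\delta>0$ such that for every small $\delta'>0$ and all $\eps<\eps_0(\delta')$, some $W_0$ with $\|W_0\|\le\delta'$ leads to $\|W(t)\|=\delta$ at a time $t\le C\eps^{-4}|\ln\delta'|$, $t<T_b$.
\end{enumerate}
\end{theorem}

\begin{remark}
The norm \eqref{norm} is not that of \cite{BDKP}, and neither dominates the other. Ours involves no derivatives, asks for pointwise decay of $W_2$, and measures $W_1$ relative to $\Phi_1$, which is of order $\eps^{-\alpha/2}$ in the far field. The bound to compare with the $O(\eps^{1-\alpha})$ of \cite{BDKP} is \eqref{main-sup}. Some change of norm is unavoidable: by Theorem \ref{t:C}, the remainder is not small in $L^\infty$ when $2\le\alpha<4$.
\end{remark}

Section 2 contains bounds on the $N$-pulses. Section 3 treats the frozen linearization, and section 4 the linearization along a moving configuration. The three theorems are proved in sections 5, 6 and 7. Section 8 collects parabolic estimates, and we close with a discussion of normal hyperbolicity.

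\subsection{Notation}
We regard functions as depending on either $x$ or $y=\eps x$, and set $y_j=\eps p_j$ and $\wy=1+\min_j|y-y_j|$. The components of $\bR\setminus\{y_j\}$ are called \emph{gaps}. The first equation of \eqref{UV} is
\[
\cH U=\kappa\sigma-\eps^{-1}F_1,\qquad\cH=\partial_t-\partial_y^2+\kappa^2,
\]
and $\cH$ has the kernel $\Gamma_t(y)=(4\pi t)^{-1/2}e^{-\kappa^2t-y^2/4t}$. Convolutions are in $y$. The inner product $(\cdot,\cdot)$ and the norms $\|\cdot\|_2$, $\|\cdot\|_{H^{\pm1}}$ are in $x$.

Fix a smooth even $\chi_0:\bR\to[0,1]$, equal to one on $[-\frac14,\frac14]$ and supported in $[-\frac13,\frac13]$. Near the $j$th pulse we use $\xi=x-p_j$ and the cutoff $\chi(\xi)=\chi_0(\eps^{1/2}\xi)$. The even and odd parts of $f$ in $\xi$ are $f^e$ and $f^o$, and
\[
[f]=\sup_{\supp\chi}|f(\xi)|/(1+|\xi|).
\]
Small numbers $\delta$ are fixed first, and $\eps$ is then taken small in terms of them. In particular $\eps^{1/2}\le\delta$ and $\omega\le\nu_0$.

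\section{Bounds and Residual Estimates on the $N$-Pulse Manifolds}

\subsection{The matrix $D_\lambda$}
Let $|\arg k|\le3\pi/8$. Let $\psi_j$ be the bounded continuous function with $\psi_j''=k^2\psi_j$ in the gaps and $\psi_j(y_i)=\delta_{ij}$. On $[y_j,y_{j+1}]$ it equals $\sinh k(y_{j+1}-y)/\sinh kd_j$. The jumps of $\psi_j'$ give $(k^2-\partial_y^2)\psi_j=\sum_i[D_\lambda]_{ji}\delta_{y_i}$, so
\be\label{Dinv}
\psi_j(y)=\sum_i[D_\lambda]_{ji}\frac{e^{-k|y-y_i|}}{2k},\qquad[D_\lambda^{-1}]_{ij}=\frac{e^{-k|y_i-y_j|}}{2k}.
\ee
For $|\arg z|\le3\pi/8$ we have $|1-e^{-2z}|\asymp\min\{1,|z|\}$, and $z\coth z-z$ and $z/\sinh z$ are bounded with bounded derivatives. Hence
\be\label{Dbd}
\|\psi_j\|_{L^1(dy)}\le C/|k|,\qquad|D_\lambda-2kI|\le C/\min_jd_j,\qquad|\partial_kD_\lambda|\le C.
\ee

\subsection{Bounds on $\Phi$}
Spectral stability alone controls the amplitudes and the gaps.

\begin{lemma}\label{l:q}
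If $\cK\ne\emptyset$ is admissible, then $\theta<0$, $c\le q_j\le C$ and $d_j\ge c$.
\end{lemma}
\begin{proof}
For $\lambda\in[0,\lambda_0)$ the matrix $\cD_\lambda$ is real, symmetric and invertible. Since $E$ has a positive residue at $\lambda_0$, it is negative definite for $\lambda$ near $\lambda_0$, and therefore on the whole interval. Its diagonal gives
\[
k(\coth kd_{j-1}+\coth kd_j)<-E(\lambda)q_j^{\theta-1}.
\]
From $L_0\phi_0=(m-1)\phi_0^m$ we find $E(0)=\theta M$, so $\theta<0$. Taking $\lambda=\lambda_0/2$ gives $q_j\le C$. The inequality $\Phi_1(p_j)>0$ and \eqref{Phi} give $q_j^\theta\le C$. Finally $1/d_j\le k\coth kd_j\le C$.
\end{proof}

Evaluating the integral in \eqref{Phi} yields
\be\label{split}
\Phi_1=\Phi^0+\eps\sum_jq_j^\theta\,\Xi(x-p_j),\qquad\Phi^0=\frac\sigma\kappa-\frac{M_\eps}{2\kappa}\sum_jq_j^\theta e^{-\kappa|y-y_j|}.
\ee
Here $M_\eps=\int\phi_0^r\cosh(\eps\kappa\xi)\,d\xi=M+O(\eps^2)$, and
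\[
\Xi(\xi)=\int_{|\xi|}^\infty\frac{\sinh\eps\kappa(s-|\xi|)}{\eps\kappa}\phi_0^r(s)\,ds
\]
is even, with $|\Xi|+|\Xi'|\le Ce^{-|\xi|}$. In the gaps, $(\kappa^2-\partial_y^2)\Phi^0=\kappa\sigma$. At $y_j$ the derivative $\Phi^0_y$ jumps by $M_\eps q_j^\theta$, and the mean of its two limits is
\[
s_j=\frac{M_\eps}2\sum_i\sgn(j-i)e^{-\kappa|y_i-y_j|}q_i^\theta.
\]
Up to the nearest other pulse, the odd part of $\Phi^0$ about $p_j$ is therefore $s_j\sinh(\eps\kappa\xi)/\kappa$.

The mean-field equations say that $\Phi^0(y_j)$ equals $q_j^0:=q_j-\eps\sum_iq_i^\theta\Xi(p_j-p_i)$. By \eqref{Dinv} they are equivalent to
\be\label{mf}
[D_0\vq^{\,0}]_j+M_\eps q_j^\theta=\sigma\big(\tanh\tfrac{\kappa d_{j-1}}2+\tanh\tfrac{\kappa d_j}2\big).
\ee

\begin{lemma}\label{l:Phi}
On an admissible family, $\vq$ is $C^1$, and both $\Phi^0$ and $\Phi_1$ satisfy
\[
c\le\Phi_1\le\min\{C\wy,\sigma/\kappa\},\qquad|\partial_y\Phi_1|\le C,\qquad|\dot\vq\,|+|\partial_t\Phi_1|\le C\eps|\dot\vp\,|,
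\]
the last along any path $\vp(t)$. If the family is separated, then $\Phi_1\asymp\min\{\wy,1/\kappa\}$ and $|\dot\vq\,|\le C|\dot\vp\,|/L$.
\end{lemma}
\begin{proof}
Since $\Phi^0<\sigma/\kappa$, it is concave in the bounded gaps and increases outwards in the other two. Hence $\Phi^0\ge\min q_j^0\ge c$. With $k=\kappa$ we have $\Phi^0=\frac\sigma\kappa(1-\sum\psi_j)+\sum q_j^0\psi_j$, and on $[y_j,y_{j+1}]$
\[
1-\sum_i\psi_i=\frac{(1-e^{-\kappa(y-y_j)})(1-e^{-\kappa(y_{j+1}-y)})}{1+e^{-\kappa d_j}}.
\]
This gives the remaining pointwise bounds.

The derivative of \eqref{mf} with respect to $\vq$ is $\cD_0+O(\eps)$, which has a bounded inverse. Its derivative with respect to $\vec y$ is $O(1)$, and $O(\kappa)$ in the separated case. The bounds on $\dot\vq$ follow from the implicit function theorem. In each gap $\partial_t\Phi^0$ solves $f''=\kappa^2f$ with boundary values $\dot q_j^0-\dot y_j\Phi^0_y(y_j\pm)$, so it is $O(\eps|\dot\vp\,|)$. All bounds pass to $\Phi_1$ by \eqref{split}.
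\end{proof}

\subsection{Residual estimates}
Introduce the exponentially localized potentials
\[
A_{i1}=\sum_j\partial_UF_i(q_j,\phi_j),\qquad A_{i2}=\sum_j\partial_VF_i(q_j,\phi_j).
\]
Let $p_j$ be the pulse nearest to $x$. If $\|W\|\le\delta$, then $(\Phi+W)(x)$ lies in the convex set
\be\label{O}
U\ge c,\qquad|U-q_j|\le C\delta\wx,\qquad|V-\phi_j(x)|\le C\delta\wx^{-\beta}.
\ee
On this set $U\le C\wx$, and for $s\in\{r,m\}$ we have $|V^s-\phi_j^s|\le C\delta\wx^{-\beta s}$ and $|V^{s-1}-\phi_j^{s-1}|\le C(\delta\wx^{-\beta})^\iota$. The choice of $\beta$ then gives
\be\label{coef}
|F_i|\le C\wx^{-\beta},\qquad\wx^{1+\beta}|\partial_UF_i-A_{i1}|+|\partial_VF_i-A_{i2}|\le C\delta^\iota.
\ee
The residuals $-\eps\cF_1(\Phi)$ and $\cF_2(\Phi)$ equal $F_i(\Phi)-\sum_jF_i(q_j,\phi_j)$ for $i=1,2$. Since $|\Phi_1-q_j|\le C\eps|x-p_j|$ and distinct pulses overlap only by $O(e^{-c/\eps})$,
\be\label{res}
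\eps|\cF_1(\Phi)|+|\cF_2(\Phi)|\le C\eps\wx^{-\beta}.
\ee

\section{The Frozen Linearization and its Spectrum}

\subsection{The point spectrum}
\begin{proof}[Proof of Proposition \ref{p:adm}]
On the given set, \eqref{Dbd} yields $D_\lambda=2kI+O(\kappa)$, and $\kappa\to0$. In particular the first term of \eqref{mf} is $O(\kappa)$ in $C^1$. The contraction principle in the maximum norm gives a continuous solution whose entries are within $o(1)$ of the stated interval. The scalar $2k+E(\lambda)q_j^{\theta-1}$ is large near $\lambda_0$ and near infinity. On the rest of $\{\Re\lambda\ge-\omega\}$ it is bounded away from zero, by the hypothesis and compactness. This proves \eqref{adm}.

For the Gray-Scott nonlinearity we use a theorem of Wei \cite{Wei}: if $m=2$, every nonzero eigenvalue of $\psi\mapsto L_0\psi-2M^{-1}(\phi_0,\psi)\phi_0^2$, where $M=\int\phi_0^2$, has negative real part. A zero of $E$ is an eigenvalue of this operator, with eigenfunction $(\lambda-L_0)^{-1}\phi_0^2$. Since $E(0)=-M$, the function $E$ has no zeros in $\Re\lambda\ge0$. Moreover $E\to M>0$ at infinity and $\Re\sqrt\lambda\ge0$. Hence $2q^2\sqrt\lambda+E(\lambda)\ne0$ for small $q$, that is, for large $\sigma$.
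\end{proof}

\subsection{Local decay}
If the pulses are frozen and act on $U$ as point sources, the linearization reduces to a Volterra system. Its unknowns are the values $g_j$ of the field at the pulses and the even perturbations $v_j\in L^2$ of the pulses:
\be\label{volt}
\begin{aligned}
g_j(t)&=(\Gamma_t*u^0)(y_j)-\sum_i\int_0^t\Gamma_{t-s}(y_j-y_i)J_i(s)\,ds+R_j(t),\\
v_j(t)&=e^{tL_0}v_j^0+\alpha_{21}q_j^{-1-\gamma}\int_0^te^{(t-s)L_0}\phi_0^m\,g_j(s)\,ds+\tilde R_j(t),
\end{aligned}
\ee
where $J_j=\alpha_{11}Mq_j^{\theta-1}g_j+rq_j^{\theta+\gamma}(\phi_0^{r-1},v_j)$. The next lemma provides a decay factor $T^{-1/2}$ which does not degenerate with the damping.

\begin{lemma}\label{l:loc}
For $\vp$ in an admissible family and $T\ge1$,
\[
\max_j\big(|g_j(T)|+\|v_j(T)\|_2\big)\le\frac{Ce^{-\omega T}}{\sqrt T}\big(\|u^0\|_{L^\infty}+\max_j\|v_j^0\|_2\big)+C_T\sup_{j,\,t\le T}\big(|R_j|+\|\tilde R_j\|_2\big).
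\]
\end{lemma}
\begin{proof}
Since $d_j\ge c$, we have $\sum_i\Gamma_s(y_j-y_i)\le C(1+s^{-1/2})$. The singular Gronwall inequality bounds the contribution of $R,\tilde R$ and shows that solutions grow at most exponentially. So assume $R=\tilde R=0$. Taking Laplace transforms and using \eqref{Dinv}, we obtain
\[
[\cD_\lambda\hat g]_j=\int\psi_ju^0\,dy-rq_j^{\theta+\gamma}\big(\phi_0^{r-1},(\lambda-L_0)^{-1}v_j^0\big),\quad
\hat v_j=(\lambda-L_0)^{-1}\big(v_j^0+\alpha_{21}q_j^{-1-\gamma}\phi_0^m\hat g_j\big).
\]

Let $\Sigma=\{|\arg(\lambda+\omega)|\le\frac\pi2+\varphi_0\}$ with $\varphi_0\le\pi/4$. On $\Sigma$ we have $|\arg k|\le3\pi/8$ and $|k|^2\ge c|\lambda+\omega|$. For large $|\lambda|$, \eqref{Dbd} gives $\cD_\lambda=2kI+O(1)$. Every other point of $\Sigma$ with $\Re\lambda<-\omega$ is within $C\varphi_0$ of the line $\Re\lambda=-\omega$, and by \eqref{Dbd} the matrix $\cD_\lambda$ changes by $O(\varphi_0^{1/2})$ over this distance. For a small fixed $\varphi_0$, \eqref{adm} therefore extends to $|\cD_\lambda^{-1}|\le C/(1+|k|)$ on $\Sigma$.

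The singularity at $\lambda_0$ is removable. Indeed $E$ has a pole there, so $\cD_\lambda^{-1}=O(|\lambda-\lambda_0|)$ and $\hat g$ is analytic. The transform of the first line of \eqref{volt} then shows that $\hat J$ is analytic, hence so is $(\phi_0^{r-1},\hat v_j)$. The residue of $\hat v_j$ is a multiple of the positive ground state, and must vanish.

Thus $\hat g$ and $\hat v$ are analytic in $\Sigma$ and $O(1/|\lambda|)$ at infinity. On $\partial\Sigma$ they are bounded by $C|\lambda+\omega|^{-1/2}$ times the norm of the data, by \eqref{Dbd}. Inversion along $\partial\Sigma$ gives the factor $e^{-\omega T}\int_0^\infty e^{-sT\sin\varphi_0}s^{-1/2}ds=Ce^{-\omega T}T^{-1/2}$.
\end{proof}

\section{Estimates along Moving Configurations}

Let $\vp(t)$, $0\le t\le t_1$, be a $C^1$ path in an admissible family. Weights and potentials now refer to $\vp(t)$. We consider solutions $w=(u,v)$, continuous in $X$ and classical for $t>0$, of
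\be\label{lin}
\cH u=f_0-\eps^{-1}(A_{11}u+A_{12}v+f_1),\qquad v_t=v_{xx}-v+A_{21}u+A_{22}v+f_2.
\ee
The odd parts of $v$, which contain the translation modes, are treated as data.

\begin{proposition}\label{p:lin}
There are $\delta_1,C>0$, independent of $t_1$, such that the following holds for small $\eps$. Suppose that
\be\label{slow}
|\dot\vp\,|\le\delta_1,\qquad\eps|\dot\vp\,|\le\delta_1(\kappa+e^{-\nu_0t}).
\ee
Suppose also that $\|w(0)\|\le H$ and, at every pulse,
\[
|f_0|\le He^{-\omega t}(\kappa+e^{-\nu_0t}),\qquad\wx^\beta(|f_1|+|f_2|)+\|\chi v^o\|_2\le He^{-\omega t}.
\]
Then $\|w(t)\|\le CHe^{-\omega t}$ on $[0,t_1]$.
\end{proposition}
\begin{proof}
Write $\delta=\delta_1$, $g_j(t)=u(y_j(t),t)$ and $v_j=\chi\,v(p_j+\cdot)$. Set
\[
S=\sup_te^{\omega t}\|w\|,\qquad B=\sup_{t,j}e^{\omega t}(|g_j|+\|v_j\|_2)\le CS.
\]

\emph{Step 1: the values at the pulses control the solution.} Let $\Psi=e^{-\omega t}(2-e^{-\nu_0t})\Phi^0$. Since $\omega\Phi^0\le(\nu/\mu)\kappa\sigma$, Lemma \ref{l:Phi} and \eqref{slow} give, in each gap,
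\be\label{barrier}
e^{\omega t}\cH\Psi\ge(1-\nu/\mu)\kappa\sigma+ce^{-\nu_0t}-C\eps|\dot\vp\,|\ge c(\kappa+e^{-\nu_0t}).
\ee
Let $\Theta=\eps\sum_i\big(1-(1+|x-p_i|)^{-1}\big)$, summed over the one or two pulses bounding the gap. Then
\be\label{Theta}
0\le\Theta\le2\eps,\qquad(\cH-\omega)\Theta\ge\eps^{-1}\wx^{-\beta}-2\eps|\dot\vp\,|.
\ee
Also $\cH e^{-\omega t}\ge0$. We may thus compare $\pm u$ in each gap with
\[
Be^{-\omega t}+C(S+H)e^{-\omega t}\Theta+C'(H+\delta S)\Psi,
\]
and we obtain
\be\label{usplit}
|u|\le e^{-\omega t}\big(B+C(H+\delta S)\Phi_1\big).
\ee

Next apply Duhamel's formula for $\partial_x^2-1$ to $v$. Up to $O(\eps Se^{-\omega t}\wx^{-\beta})$, the term $A_{22}v$ is the sum of the translates of $m\phi_0^{m-1}v_j$, and
\[
|e^{s(\partial_x^2-1)}(\phi_0^{m-1}v_j)|\le Cs^{-1/4}e^{-3s/4}e^{-c|\xi|}\|v_j\|_2.
\]
Using \eqref{heat} and \eqref{usplit} for the other terms, we find $\wx^\beta|v|\le Ce^{-\omega t}(B+H+\delta S)$. For small $\delta$ it follows that
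\be\label{SB}
S\le C(B+H).
\ee

\emph{Step 2: the values at the pulses decay.} Fix $T\ge1$. For $t\le T+1$, Lemma \ref{l:heat} gives $\|w(t)\|\le C_TH$. For larger $t$, freeze the configuration at $t_0=t-T$. We claim that on $[t_0,t]$ the functions $g_j,v_j^e$ solve \eqref{volt}, started at $t_0$, with
\be\label{claim}
\|u^0\|_{L^\infty},\ \|v_j^0\|_2\le Be^{-\omega t_0},\qquad|R_j|+\|\tilde R_j\|_2\le C_T(H+\delta S)e^{-\omega t}.
\ee
We check this, omitting the common factor $e^{-\omega t}$.

On this interval $\vec y$ and $\vq$ change by $O(\eps T)$. Lemma \ref{l:heat} gives $|u(p_j+\xi)-g_j|\le C_T\eps(1+|\xi|)^2(S+H)$. Hence $v_j$ solves
\[
\partial_tv_j=L_0v_j+\alpha_{21}q_j(t_0)^{-1-\gamma}\phi_0^mg_j
\]
up to an error of size $C_T(H+\delta S)$ in $H^{-1}$. This error includes $\dot p_j\chi v_\xi$, $\chi f_2$ and the commutator $\chi''v-2(\chi'v)_\xi$. Since $\|e^{sL_0}\|_{H^{-1}\to L^2}\le C_Ts^{-1/2}$, the bound on $\tilde R_j$ follows.

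Now evaluate Duhamel's formula for $u$ at the $j$th pulse. Let $u^0$ be $u(t_0)$ truncated at the levels $\pm Be^{-\omega t_0}$. By \eqref{usplit} and \eqref{heat}, the terms due to $u(t_0)-u^0$, $f_0$ and $f_1$ are at most $C_T(H+\delta S)$. Evaluating $\Gamma*u^0$ at the frozen position costs $C_T\eps B$. The source at the $i$th pulse is bounded by $C_T\eps^{-1}Se^{-c|\xi|}$, and its integral in $y$ is $J_i+O(C_T\eps(S+H))$. It remains to move these sources, and the point of evaluation, to the frozen positions. This shifts the argument of $\Gamma$ by $|h_i|\le\eps(|\xi|+2T)$, and for $s\le T$
\[
\sum_i|\Gamma_s(y_j-y_i+h_i)-\Gamma_s(y_j-y_i)|\le C_T\eps^{1/2}s^{-3/4}(1+|\xi|)^2.
\]
Here we used $d_i\ge c$ and interpolated between the Gaussian bounds on $\Gamma_s$ and $\Gamma_s'$. The cost is $C_T\eps^{1/2}S$, which proves \eqref{claim}.

Lemma \ref{l:loc}, the hypothesis on $v^o$ and \eqref{SB} now give
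\[
B\le CT^{-1/2}B+C_T(H+\delta B).
\]
Choose $T$ large and then $\delta$ small. Then $B\le CH$, and \eqref{SB} completes the proof.
\end{proof}

\section{Nonlinear Adiabatic Stability}

\subsection{Projected equations}
Let $\zeta=\chi\phi_0'$ and $\zeta_j=\zeta(\cdot-p_j)$. We define the pulse positions by
\be\label{orth}
(V,\zeta_j)=0,\qquad j=1,\dots,N.
\ee
These are uncoupled scalar equations. The derivative of the $j$th in $p_j$ is $-b_j$, where
\[
b_j:=(V,\zeta_j')=-q_j^{-\gamma}\|\phi_0'\|_2^2+O(\|W\|+\eps).
\]
For $\vU=\Phi(\vp_0)+W_0$ with $W_0$ small they therefore have a unique solution near $\vp_0$, and
\be\label{init}
|\vp-\vp_0|+\|\vU-\Phi(\vp)\|_\vp\le C\|W_0\|+Ce^{-c/\eps}.
\ee

For use in section 6 we allow the motion to be slowed by a Lipschitz function $\vartheta:\cK\to[0,1]$. With $n_j=(\cF_2(\vU),\zeta_j)$, consider
\be\label{mod}
\vU_t=\cF(\vU)+\Big(0,\sum_j\ell_j\zeta_j\Big)^T,\qquad\ell_j=\frac{(\vartheta(\vp)-1)n_j}{\|\zeta\|_2^2},\qquad\dot p_j=\vartheta(\vp)\frac{n_j}{b_j}.
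\ee
This system preserves \eqref{orth}, and for $\vartheta=1$ it is \eqref{UV}. After integrating by parts in $n_j$, it is a semilinear parabolic system on $X\times\cK$ whose nonlinearity is locally Lipschitz where $\inf U>0$ and $b_j\ne0$. Solutions therefore continue while $\vp\in\cK$ and $\|W\|\le\delta$.

By \eqref{coef}, \eqref{res} and Lemma \ref{l:Phi}, the remainder $W=\vU-\Phi(\vp)$ then solves \eqref{lin} with $f_0=-\partial_t\Phi_1$ and
\be\label{Wf}
|f_0|\le C\eps|\vec n|,\qquad\wx^\beta(|f_1|+|f_2|)\le C(\eps+\delta^\iota\|W\|+|\vec n|),\qquad|\vec n|\le C(\|W\|+\eps).
\ee

\subsection{Bounds on pulse dynamics}
A remainder of size $\delta$ may persist for a time $\eps^{-\alpha}$, so the last bound in \eqref{Wf} is too weak. However, only the odd part $z_j=\chi V^o$ of each pulse and the slope of $U$ drive the motion.

\begin{lemma}\label{l:speed}
Let $\alpha\ge0$ be arbitrary and $\delta$ small. Suppose that $\vp\in\cK$ and $\|W\|\le\delta$ on $[0,t]$. Then
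\begin{align}
\|z_j(t)\|_2&\le e^{-3\nu_0t}\|z_j(0)\|_2+C\sup_{s\le t}e^{-2\nu_0(t-s)}[U^o(s)]+C\eps^2,\label{z}\\
\|z_j(t)\|_2+[U^o(t)]+|n_j(t)|&\le C(\eps+e^{-2\nu_0t}\|W(0)\|).\label{speed}
\end{align}
For every real $a=O(1)$,
\be\label{slope}
\Big|\frac{n_j}{b_j}-\frac{2\gamma\eps a}{q_j}\Big|\le C[U^o-\eps a\xi]+C(\|W\|+\eps)(\|z_j\|_2+[U^o])+C\eps^2.
\ee
If $t\ge1$, then
\be\label{law2}
\Big|\frac{n_j}{b_j}-\frac{2\gamma\eps s_j}{q_j}\Big|\le C(\eps+e^{-2\nu_0t}\|W(0)\|)\Big(\eps+\sup_{[t-1,t]}\|W\|\Big).
\ee
\end{lemma}
\begin{proof}
In the frame of the $j$th pulse, $z=z_j$ is odd, is orthogonal to $\phi_0'$, and satisfies
\be\label{zeq}
z_t=L_0z+\dot p_j\chi V^e_\xi+\ell_j\chi\zeta+f,\qquad n_j=(f,\phi_0'),
\ee
where
\[
f=\chi(F_2^o-m\phi_0^{m-1}V^o)+\chi''V^o-2(\chi'V^o)_\xi.
\]
Write $F_2^o=\bar A_1U^o+\bar A_2V^o$, where $\bar A$ is the mean of $\nabla F_2$ on the segment from $\vU(-\xi)$ to $\vU(\xi)$. This segment lies in the set \eqref{O}. By \eqref{coef} and $\beta\ge4$,
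\be\label{fbd}
|n_j|\le C\|f\|_{H^{-1}}\le C(\delta^\iota\|z\|_2+[U^o]+\eps^2).
\ee
Both $\chi V_\xi^e$ and $\chi\zeta$ are bounded in $H^{-1}$, and $(L_0z,z)\le-3\nu_0\|z\|_2^2-c\|z\|_{H^1}^2$. For small $\delta$ we obtain
\[
\tfrac d{dt}\|z\|_2^2\le-6\nu_0\|z\|_2^2+C([U^o]+\eps^2)^2,
\]
which gives \eqref{z}.

For $t\le1$, Lemma \ref{l:heat} and \eqref{Wf} give $\|W\|\le C(\|W(0)\|+\eps)$, and so the same bound for $[U^o]$. For $t\ge1$, the gradient estimate of that lemma, applied to $U$, gives $|U_y|\le C\wy$ and hence $[U^o]\le C\eps$. With \eqref{z} and \eqref{fbd} this proves \eqref{speed}.

After multiplication by $\phi_0'$, the functions $\bar A_1-\alpha_{21}q_j^{-1-\gamma}\phi_0^m$ and $\bar A_2-m\phi_0^{m-1}$ are $O((\|W\|+\eps)e^{-c|\xi|})$. When $m<2$ this uses $|V^{m-1}-\phi_j^{m-1}|\le C\phi_j^{m-2}|V-\phi_j|$. The first integral of the equation for $\phi_0$ gives
\[
\int\xi\phi_0^m\phi_0'=-\frac1{m+1}\int\phi_0^{m+1}=-\frac2{m-1}\|\phi_0'\|_2^2.
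\]
Inserting these facts into $n_j=(f,\phi_0')$ yields \eqref{slope}. Finally $[\Phi_1^o-\eps s_j\xi]\le C\eps^2$, and the gradient estimate for $W_1$ gives $[W_1^o]\le C\eps(\eps+\sup_{[t-1,t]}\|W\|)$. So \eqref{slope} with $a=s_j$ implies \eqref{law2}.
\end{proof}

\subsection{Decay of the remainder}
\begin{proposition}\label{p:W}
Let $\alpha<4$, and let $\|W(0)\|$ and $\eps$ be small. Uniformly in $\vartheta$, the solution of \eqref{orth}, \eqref{mod} exists as long as $\vp\in\cK$, and
\be\label{Wdec}
\|W(t)\|\le C(e^{-\omega t}\|W(0)\|+\eps+\eps^2/\kappa).
\ee
\end{proposition}
\begin{proof}
Suppose that $\|W\|\le\delta$ on $[0,t_1]$, and let $S=\sup_{[0,t_1]}e^{\omega t}\|W\|$. The condition $\alpha<4$ says that $\eps^2=o(\kappa)$, so \eqref{speed} implies \eqref{slow}. The function $\chi W_2^o$ differs from $z_j$ by $O(e^{-c/\eps})$. By \eqref{Wf} and \eqref{speed}, Proposition \ref{p:lin} applies with
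\[
H=C\big(\|W(0)\|+e^{\omega t_1}(\eps+\eps^2/\kappa)+\delta^\iota S\big).
\]
For small $\delta$ the last term is absorbed, which gives \eqref{Wdec} at $t_1$. The right side of \eqref{Wdec} is below $\delta/2$ if $\|W(0)\|$ and $\eps$ are small. Hence $\|W\|$ never reaches $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A}]
Take $\vartheta=1$. Estimates \eqref{main} and \eqref{law} follow from \eqref{init}, \eqref{Wdec} and \eqref{law2}. Integrating \eqref{speed} gives the bound on $T_b$.

For \eqref{main-sup}, let $H_0=\|W_0\|+\|W_{0,1}\|_{L^\infty}$. We have $|W_1|\le C\mathcal E(t)$ at the pulses, and
\[
|\cH W_1|\le C(\eps^{-1}\wx^{-\beta}+\eps^2+e^{-2\nu_0t}H_0).
\]
By \eqref{Theta} and \eqref{speed}, the function $C\Theta+C'\big(e^{-\omega t}(2-e^{-\nu_0t})H_0+\eps+\eps^2/\kappa^2\big)$ is a barrier for $\pm W_1$ in each gap.
\end{proof}

\section{Construction of the Invariant Manifold}

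Let $\alpha<4$ and let $\cK$ be separated. Choose $\vartheta$ equal to one on $\cK_{3/4}$ and to zero outside $\cK_{1/2}$, with Lipschitz constant $C/L$. Under \eqref{mod} the positions neither enter nor leave $\cK_{1/2}$, so the solutions in Proposition \ref{p:W} are global. Call a solution \emph{settled} at time $t$ if $\vp\in\cK_{1/2}$ and $\|W\|\le\delta$ on $[t-t_*,t]$. Lemma \ref{l:set} gives the derivative bounds which such solutions satisfy.

\subsection{The difference of two solutions}
Let $(\vU,\vp)$ and $(\tilde U,\tilde V,\vp+\eta)$ be two settled solutions with $|\eta|\le\delta L$. We align their pulses by a deformation on the scale $L$ before subtracting:
\[
h=\sum_j\eta_j\chi_0\Big(\frac{x-p_j}{d_*L}\Big),\qquad w(x,t)=(\tilde U,\tilde V)^T(x+h,t)-\vU(x,t).
\]
The map $x\mapsto x+h$ is bi-Lipschitz, and is a translation near each pulse. By Lemma \ref{l:Phi}, $\|w\|_\vp\le C$, and $\vU+w$ takes values in the set \eqref{O}. Put $\Lambda=1+\eps^{1-\alpha}$ and note that
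\be\label{gap}
\Lambda/L=\eps^{1+\alpha/2}+\eps^{2-\alpha/2}\to0.
\ee

\begin{lemma}\label{l:cone}
Suppose that both solutions are settled and $|\eta|\le\delta L$ on $[t_0,t_1]$. Then on this interval
\be\label{cone}
\|w(t)\|+\frac{|\eta(t)-\eta(t_1)|}\Lambda\le C\Big(e^{-\omega(t-t_0)}\|w(t_0)\|+e^{\omega(t_1-t)}\frac{|\eta(t_1)|}L\Big).
\ee
If $\eta(t_1)=0$, the hypothesis $|\eta|\le\delta L$ holds automatically.
\end{lemma}
\begin{proof}
Take $t_0=0$, $S=\sup e^{\omega t}\|w\|$ and $Z=\sup e^{\omega t}|\eta|/L$. We have
\[
|h_x|+L|h_{xx}|\le C|\eta|/L,\qquad|h_t|\le|\dot\eta|+C\eps|\eta|/L.
\]
By the chain rule $w$ solves \eqref{lin} with
\[
f_0=h_t\tilde U_x-\eps^{-2}\big((2h_x+h_x^2)\tilde U_{xx}+h_{xx}\tilde U_x\big).
\]
The analogous terms for $\tilde V$ go into $f_2$. The support of $h_x$ is at distance at least $d_*L/4$ from the pulses. Hence Lemma \ref{l:set} and \eqref{coef} give
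\be\label{wf}
|f_0|\le C\Big(\eps|\dot\eta|+\kappa\frac{|\eta|}L\Big),\qquad\wx^\beta(|f_1|+|f_2|)\le C\Big(\delta^\iota\|w\|+|\dot\eta|+|\Delta\ell|+\frac{|\eta|}L\Big),
\ee
where $\Delta$ denotes the difference of a quantity between the two solutions.

Next subtract the two copies of \eqref{zeq}, each in its own frame. With $\bar A=\int_0^1\nabla F_2(\vU+sw)\,ds$ we have $\Delta F_2^o=\bar A^e\cdot w^o+\bar A^o\cdot w^e$. We claim that
\be\label{Aodd}
\|\chi\bar A^o\cdot w^e\|_2\le C\eps\|w\|.
\ee
Indeed, on $\supp\chi$ each convex combination $(U,V)$ of the two solutions satisfies $U\asymp1$, $|U^o|\le C\eps|\xi|$ and $\|\chi V^o\|_2\le C\eps$. Moreover
\[
|(\partial_UF_2)^o|\le C(\wx^{-\beta}|U^o|+|V^o|),\qquad|(\partial_VF_2)^o|\le C(|U^o|+|(V^{m-1})^o|).
\]
The last term is $O(|V^o|)$ if $m\ge2$, and $O(\eps)$ by Lemma \ref{l:set} if $m<2$. This proves \eqref{Aodd}. As $|\vec n|\le C\eps$ for both solutions, it follows that
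\begin{align*}
\|\Delta f\|_{H^{-1}}&\le C(\delta^\iota\|\Delta z_j\|_2+[w_1^o]+\eps\|w\|),\\
|\dot\eta_j|+|\Delta\ell_j|&\le C(\|\Delta f\|_{H^{-1}}+\eps\|w\|+\eps|\eta|/L).
\end{align*}

In particular $|\dot\eta|+|\Delta\ell|\le C(\|w\|+|\eta|/L)$. By \eqref{wf} and Lemma \ref{l:heat}, we get $[w_1^o]\le C(\|w(0)\|+Z)$ for $t\le1$, and $[w_1^o]\le C\eps e^{-\omega t}(S+Z)$ for $t\ge1$. The one further term in the equation for $\Delta z_j=\chi w_2^o$ is $\dot p_j\chi\partial_\xi w_2^e$, which is $O(\eps\|w\|)$ in $H^{-1}$. The energy estimate of Lemma \ref{l:speed} therefore yields
\be\label{etadot}
\|\chi w_2^o\|_2+|\dot\eta|+|\Delta\ell|\le Ce^{-2\nu_0t}(\|w(0)\|+Z)+C\eps e^{-\omega t}(S+Z).
\ee

By \eqref{wf} and \eqref{etadot}, Proposition \ref{p:lin} applies with $H=C(\|w(0)\|+Z+(\delta^\iota+\eps^2/\kappa)S)$. Thus $S\le C(\|w(0)\|+Z)$. Integrating \eqref{etadot} from $t$ to $t_1$ gives
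\[
|\eta(t)-\eta(t_1)|\le C\Lambda e^{-\omega t}(\|w(0)\|+Z).
\]
By \eqref{gap} this implies $Z\le2e^{\omega t_1}|\eta(t_1)|/L+\|w(0)\|$, and \eqref{cone} follows.

If $\eta(t_1)=0$, apply \eqref{cone} on any interval $[t,t_1]$ on which $|\eta|\le\delta L$. It gives $|\eta(t)|\le C\Lambda<\delta L/2$, so the interval can be extended back to $t_0$.
\end{proof}

\subsection{Invariance and asymptotic phase}
\begin{proof}[Proof of Theorem \ref{t:B}]
For $\vp\in\cK$, add exponentially small multiples of the $\zeta_j$ to $\Phi_2$ so that \eqref{orth} holds. Solve \eqref{mod} with these data, and let $P_T(\vp)$ be the position at time $T$. The map $P_T$ is continuous and equals the identity outside $\cK_{1/2}$, so it extends by the identity to $\bR^N$. Since $P_T-\mathrm{id}$ is bounded, Brouwer's theorem shows that $P_T$ is onto.

Given $\vp\in\cK_{1/2}$, we thus have solutions on $[-T,\infty)$ with position $\vp$ at time zero and $\|W\|\le C(\eps+\eps^2/\kappa)$. By parabolic regularity and the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly, as $T\to\infty$, to a solution defined for all $t\in\bR$ with the same properties. It is the only solution on $\bR$ with $\|W\|\le\delta$ and this position at time zero: let $t_0\to-\infty$ in \eqref{cone}. Define $\Phi^*(\vp)$ and $\vec c\,(\vp)$ as its value and its pulse velocity at time zero. Statement (1) is clear. By uniqueness the graph of $\Phi^*$ is invariant under \eqref{mod}, which gives (2).

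For the Lipschitz property take two such solutions with $|\eta(0)|\le1$, and let $t_1=0$. We claim that $\|w(0)\|\le C|\eta(0)|/L$. If $|\eta|\le\delta L$ for all negative times, let $t_0\to-\infty$ in \eqref{cone}. Otherwise let $t_0<0$ be the last time at which $|\eta|=\delta L$. Then \eqref{cone} at $t=t_0$ and \eqref{gap} force $e^{\omega t_0}\le|\eta(0)|/L$, and \eqref{cone} at $t=0$ gives the claim. Undoing the deformation costs $C|\eta(0)|$, by Lemma \ref{l:set}. So $\Phi^*$ is locally Lipschitz, and hence so is $\vec c$.

For (3), continue the given solution as a solution of \eqref{mod}. It is settled for $t\ge t_*$. For $t_1\ge t_*$, compare it with the orbit on the graph which has the same position at time $t_1$. Lemma \ref{l:cone} gives
\[
\|w(t)\|+|\eta(t)|/\Lambda\le Ce^{-\omega(t-t_*)},\qquad t_*\le t\le t_1.
\]
At $t=t_1$ we have $h=0$, which bounds the first term of \eqref{phase}. The vectors $\eta(t_*)$ are bounded, so along a sequence $t_1\to\infty$ the comparison orbits converge to an orbit $\vp_*$ of $\vec c$. This orbit satisfies the bound on the second term.
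\end{proof}

\section{Loss of Adiabaticity}

Here $\vartheta=1$. Recall that Lemmas \ref{l:speed} and \ref{l:heat} hold for every $\alpha$.

\subsection{Lower bounds on the remainder}
\begin{proof}[Proof of Theorem \ref{t:C}(1)]
Let $t_1=c_1\kappa^{-2}$. While $\|W\|\le\delta$, \eqref{speed} gives $|\dot\vp\,|\le C\eps$. Up to time $t_1$ the pulses then move by at most $Cc_1L$, and they stay in $\cK$ if $c_1$ is small. We may assume that $\|W\|\le c_2$ on $[0,t_1]$ for a small constant $c_2$. For $\alpha<4$ this follows from \eqref{main}, and for $\alpha=4$ there is otherwise nothing to prove.

All terms of $s_N$ are nonnegative and one is bounded below, so \eqref{law2} gives $\dot p_N\ge c\eps$ on $[1,t_1]$. Hence $y_N$ increases by at least $c\eps^2/\kappa^2$, while $q_N^0$ changes only by $O(\eps^2/\kappa)$. To the right of $y_N$,
\[
\Phi^0=\sigma/\kappa-(\sigma/\kappa-q_N^0)e^{-\kappa(y-y_N)}.
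\]
Let $\varphi\ge0$ have unit mass and support in $y_N(0)+[1/\kappa,2/\kappa]$, with $|\varphi''|\le C\kappa^3$. Then $\int\varphi\Phi_1\,dy$ decreases by at least $c\eps^2/\kappa^2$ over $[0,t_1]$. On the other hand, the equation for $U$ gives
\[
\frac d{dt}\int\varphi(\Phi_1+W_1)\,dy=\int(\varphi''-\kappa^2\varphi)W_1\,dy+O(\eps^{-1}L^{-\beta}).
\]
Integration in time yields $\sup_{[0,t_1]}\|W_1\|_{L^\infty}\ge c\eps^2/\kappa^2$. Since $\Phi_1\le\sigma/\kappa$, also $\sup\|W\|\ge c\eps^2/\kappa$.

It remains to show that $\sup\|W\|\ge c\eps$. In the frame of any pulse, parity gives
\[
\tfrac d{dt}(W_2,\chi\phi_0)=(\cF_2(\Phi),\chi\phi_0)+O(\|W\|+\eps^2).
\]
The first term on the right is $\alpha_{21}q_j^{-1-\gamma}\int\chi(\Phi_1^e-q_j)\phi_0^{m+1}+O(\eps^2)$. It is at least $c\eps$, because $\partial_\xi^2\Phi_1=\eps q_j^\theta\phi_0^r+O(\eps^2)$. Integrate over $[0,1]$.
\end{proof}

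\subsection{Drift instability}
\begin{proof}[Proof of Theorem \ref{t:C}(2)]
Fix a pulse $j$ and take
\[
W_0=\Big(\pm c\delta'(y-y_j)\chi_0\big(\tfrac{x-p_j}{d_*L}\big),\,0\Big)^T,
\]
with the sign of $s_j$. Then $\|W_0\|\le\delta'$ by Lemma \ref{l:Phi}. After a reflection we may assume that $a_0:=s_j\pm c\delta'\ge c\delta'$.

Suppose that $\|W\|\le\delta$ on $[0,T\eps^{-4}]$. Below, $o(1)$ is uniform on this interval as $\eps\to0$ with $T$ fixed. Note that $\kappa^2t\le CT\eps^{\alpha-4}$. Initially $U_y$ is bounded and every $z_i$ is exponentially small. So Lemma \ref{l:heat}, \eqref{z} and \eqref{fbd} give $|U_y|\le C\wy$ and $\|z_i\|_2+|\dot\vp\,|\le C\eps$ throughout. In particular the pulses move by $o(L)$ and stay in $\cK$.

We now measure $y$ from $y_j(t)$. Then $\cH U^o=\dot y_jU^e_y-\eps^{-1}F_1^o$, so
\be\label{Uo}
U^o_y(t)=\Gamma_t*U^o_y(0)+\int_0^tG(t,s,\cdot)\,\dot y_j(s)\,ds-\eps^{-1}\int_0^t\Gamma'_{t-s}*F_1^o(s)\,ds,
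\ee
where $G(t,s,\cdot)=\Gamma''_{t-s}*U^e(s)$. We evaluate this for $|y|\le1$. The first term is $a_0+o(1)$, since $U_y^o(y,0)=a_0+O(\kappa|y|)+o(1)$.

The last term is $o(1)$. Indeed $|F_1^o|\le C(\wx^{-\beta}|U^o|+|z_j|)$ where $\chi=1$, and \eqref{coef} applies elsewhere. On $|y|\le c/\kappa$, the function $\eps^{-1}F_1^o$ is thus $O(\eps^{3/4})$ in $L^1(dy)$ and $O(\eps^{-1})$ in $L^\infty$. Use $\|\Gamma_s'\|_{L^1}\le Cs^{-1/2}$ for $s\le\eps^4$, and $\|\Gamma_s'\|_{L^\infty}\le C/s$ for $s\ge\eps^4$. The region $|y|\ge c/\kappa$ contributes at most $C\eps^{-1}\sqrt t\,e^{-c/(\kappa^2t)}$.

For the middle term, the gradient bound and $|U^e|\le C(1+|y|)$ give $|G|\le C(t-s)^{-1/2}$. For $t-s\ge1$ they also give $|G_y|\le C(t-s)^{-1}$ and $|G_t|\le C(t-s)^{-3/2}$. Moreover, \eqref{split} and $\|W\|\le\delta$ imply
\[
\big|U^e-\tfrac12M_\eps q_j^\theta|y|\big|\le C(\delta|y|+1+\kappa y^2).
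\]
Hence, if $\delta$ is small and $t-s\ge R$ for a large constant $R$,
\be\label{Gpos}
G(t,s,0)=M_\eps q_j^\theta\,\Gamma_{t-s}(0)+O\big(\delta(t-s)^{-1/2}+(t-s)^{-1}+\kappa\big)\asymp(t-s)^{-1/2}.
\ee
Define
\[
a(t)=a_0+\int_0^{(t-R)_+}G(t,s,0)\,\dot y_j(s)\,ds.
\]
Since $|\dot y_j|\le C\eps^2$, we have shown that $U_y^o=a(t)+o(1)$ for $|y|\le1$, and that $|\dot a|\le C\eps^2$. In particular $|a|\le C$, with $C$ independent of $T$ and $\delta'$.

It follows that $[U^o-\eps a\xi]=o(\eps)$ and, by \eqref{z}, that $\|z_j\|_2\le C\eps|a|+o(\eps)$. Now \eqref{slope} gives
\[
|\dot y_j-2\gamma\eps^2a/q_j|\le C\delta\eps^2|a|+o(\eps^2).
\]
For small $\delta$ this means that $\dot y_j=\eps^2(\lambda(t)a+o(1))$ with a measurable factor $\lambda(t)\asymp1$. In the time $\tau=\eps^4t$ we arrive at
\[
a(\tau)=a_0+o(1)+\int_0^\tau\tilde G(\tau,\tau')a(\tau')\,d\tau',\qquad\tilde G\asymp(\tau-\tau')^{-1/2}.
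\]
We have set $\tilde G=(\tau-\tau')^{-1/2}$ for $\tau-\tau'<R\eps^4$, at a cost $o(1)$. The kernel is positive, so the even terms of the Neumann series give $a(\tau)\ge\frac12a_0e^{c\tau}$. For $T=C'|\ln\delta'|$ this contradicts $|a|\le C$.
\end{proof}

\section{Technical Estimates}

We prove the two parabolic estimates used above.

\begin{lemma}\label{l:heat}
Let $\vp(t)$ be a path in an admissible family with $|\dot\vp\,|\le1$.
\begin{enumerate}
\item Suppose that on $[0,T]$ the pair $w=(u,v)$ satisfies
\[
|\cH u|\le C(\|w\|+H)(1+\eps^{-1}\wx^{-\beta}),\qquad|v_t-v_{xx}+v|\le C(\|w\|+H)\wx^{-\beta}.
\]
Then $\|w(t)\|\le C_T(\|w(0)\|+H)$.
\item Suppose that $|\cH u|\le H(1+\eps^{-1}\wx^{-\beta})$ on $[t-1,t]$ and $|u(t-1)|\le H\wy$. Then $|u_y(t)|\le CH\wy$. The same holds on a shorter interval if initially $|u_y|\le H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Over a time $s$, the weights $\wx$, $\wy$ and $\Phi_1$ change by a factor of at most $C(1+s)$. The function $\Phi_1$ is Lipschitz in $y$ and bounded below. Since $d_j\ge c$, the integral of $\eps^{-1}\wx^{-\beta}$ over any unit interval in $y$ is at most $C$. Hence
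\be\label{heat}
\begin{gathered}
\Gamma_s*\Phi_1\le C(1+\sqrt s)\Phi_1,\qquad\Gamma_s*(\eps^{-1}\wx^{-\beta})\le C(1+s^{-1/2}),\\
e^{s(\partial_x^2-1)}\wx^{-\beta}\le Ce^{-3s/4}\wx^{-\beta}.
\end{gathered}
\ee
Part (1) follows from Duhamel's formula and the singular Gronwall inequality. For (2), differentiate Duhamel's formula, bound the source by $C$ times its majorant at time $t$, and use $\int_0^1|\Gamma_s'(y)|\,ds\le Ce^{-|y|}$.
\end{proof}

\begin{lemma}\label{l:set}
In the setting of section 6, with the constant in $t_*$ large enough, a settled solution satisfies
\[
|\vec n|+\|z_j\|_2\le C\eps,\qquad|U_y|\le C,\qquad|V|+|V_x|+|V_{xx}|\le C\wx^{-\beta},
\]
and $|U_{yy}|\le C\kappa$ where $\min_j|x-p_j|\ge d_*L/8$. If $m<2$, then $|(V^{m-1})^o|\le C\eps$ on $\supp\chi$. The last bound also holds for convex combinations of two settled solutions, each centered at its $j$th pulse.
\end{lemma}
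\begin{proof}
The first bound follows from \eqref{speed} after a time $C|\ln\eps|$. Near the pulses, Lemma \ref{l:heat} bounds $U_y$. At a distance $\varrho\ge c$ from them in $y$, let $R=\frac14\min\{\varrho,\eps^{-\alpha/2}\}$. In a time $R^2$ the pulses move by $O(\eps^2R^2)=o(R)$. On the backward parabolic cylinder of radius $R$ we therefore have $|U|\le CR$ and $|U_t-U_{yy}|\le C/R$. The interior gradient estimate for the heat equation gives $|U_y|\le C$.

The same estimate on unit cylinders in $x$, applied to $V$ and then to $V_x$, bounds $V_x$ and $V_{xx}$ by way of \eqref{coef}. On the cylinder of radius $R$ we now have $|(\partial_t-\partial_y^2)U_y|\le C(\kappa^2+\eps^{-2}(\eps/R)^\beta)\le CR^{-2}$. Hence $|U_{yy}|\le C/R$.

Let $m<2$, and put $\varsigma=(m-1)/4$ and $\eps_1=\eps^{2/(m-1)}$. We claim that on $\supp\chi$
\be\label{tails}
ce^{-(1+\varsigma)|\xi|}-\eps_1\le V\le Ce^{-(1-\varsigma)|\xi|}+\eps_1,\qquad|V^o|\le C\eps e^{-(1-\varsigma)|\xi|}+\eps_1.
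\ee
Choose $R_0$ large and then $\delta$ small. On $R_0\le|\xi|\le c/\eps$, both $V$ and $V^o$ solve equations
\[
f_t-f_{\xi\xi}-b_1f_\xi+(1-b_0)f=g,\qquad|b_0|,|b_1|\le\varsigma/4.
\]
For these, $1$ and $e^{-(1-\varsigma)|\xi|}$ are strict supersolutions and $e^{-(1+\varsigma)|\xi|}$ is a strict subsolution. The initial data and the outer boundary contribute at most $C(e^{-t/2}+e^{-(c/\eps-|\xi|)/2})$. After a time $C|\ln\eps|$ this is $o(\eps_1)$ on the inner half of the region.

For $V$ we have $V\asymp1$ at $|\xi|=R_0$, and
\[
|g|=|\ell_j\zeta|\le C\eps e^{-|\xi|}\le C\eps^{1/2}(e^{-(1+\varsigma)|\xi|}+\eps_1).
\]
Comparison gives the bounds on $V$ in \eqref{tails}, and interior estimates give $|V_\xi|\le C(e^{-(1-\varsigma)|\xi|}+\eps_1)$. For $V^o$ we then have
\[
|g|=|\bar A_1U^o+\dot p_jV^e_\xi+\ell_j\zeta|\le C\eps e^{-(1-\varsigma)|\xi|}+o(\eps_1).
\]
Also $|V^o|\le C\eps$ for $|\xi|\le R_0$, by the bound on $z_j$ and the local $L^2$--$L^\infty$ estimate. A second comparison completes the proof of \eqref{tails}.

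The bounds \eqref{tails} pass to convex combinations. Where $ce^{-(1+\varsigma)|\xi|}\ge2\eps_1$, the mean value theorem and $(2-m)(1+\varsigma)\le1-\varsigma$ give $|(V^{m-1})^o|\le C(\eps+\eps_1^{m-1})\le C\eps$. Elsewhere $|V|\le C\eps_1^{1/2}$, so $|V|^{m-1}\le C\eps$.
\end{proof}

\section{Discussion: Normal hyperbolicity and the critical damping rate}

The heuristic in \cite{BDKP} holds the linearization fixed during the whole decay time $\eps^{-\alpha}$, and measures the drift of a pulse against its own width. This leads to $\eps\cdot\eps^{-2\alpha}\ll1$. Theorems \ref{t:A} and \ref{t:B} show that this condition is not necessary. The narrow component follows the pulse within a time of order one. Only the far field relaxes slowly, and it varies on the scale $L$. The relevant requirement is that the distance traveled in one decay time be small compared with that scale:
\[
\eps\cdot\eps^{-\alpha}\ll L,\qquad\text{that is,}\qquad\alpha<4.
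\]
It enters the proofs through the barrier \eqref{barrier} and through the separation \eqref{gap} of tangential and normal rates. The long shelf anticipated in \cite{BDKP} is present, with height of order $\eps^{2-\alpha}$, but by Theorem \ref{t:B} it is slaved to the positions and adds no degrees of freedom.

We have not treated Theorems \ref{t:B} and \ref{t:C} for families that are not separated, nor smoothness of $\Phi^*$ beyond Lipschitz continuity. Nor do we decide the stability of a single pulse at $\alpha=4$, which the formal analysis in \cite{KWW,CW} suggests depends on $\mu$ and $\rho$.

\end{document}
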